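\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\def\Var{\mathrm{Var}}
\def\Nov{\mathrm{Nov}}
\def\Com{\mathrm{Com}}
\def\Zinb{\mathrm{Zinb}}
\def\mk{{\triangleright}}

\title{On Special Derived Algebras and the Converse of the Weight Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A derivation $d$ of an algebra gives rise to the operations $a\prec b=ad(b)$ and $a\succ b=d(a)b$. The systems so obtained from a variety $\Var$ generate its derived variety $D\Var$. Kolesnikov, Mashurov, and Sartayev proved that the condition $\Nov\circ\Var=\Nov\otimes\Var$ is sufficient for all $D\Var$-algebras to embed into differential $\Var$-algebras, and that the embedding fails for Zinbiel algebras in characteristic other than $2$ and $3$. We prove a converse: in characteristic zero, a variety closed under adjoining a unit meets their condition if and only if the embedding statement holds for all its subvarieties. For general binary quadratic operads, we show that the embedding statement is undecidable. Finally, over every field and for every $n$, we construct a finite-dimensional derived Zinbiel algebra which does not embed although all its $n$-generated subalgebras do. In characteristic zero, the least dimension of a non-embeddable derived Zinbiel algebra is one.
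\end{abstract}

\section{Introduction}

A \emph{Novikov algebra} is a linear space with a bilinear product such that
\[
(x\circ y)\circ z-x\circ(y\circ z)=(y\circ x)\circ z-y\circ(x\circ z),
\qquad (x\circ y)\circ z=(x\circ z)\circ y .
\]
These algebras owe their origin to Hamiltonian operators \cite{GD} and to Poisson brackets of hydrodynamic type \cite{BN}. The basic example is a commutative associative algebra with a derivation $d$, where $a\circ b=ad(b)$. Free Novikov algebras \cite{DL}, and in fact all Novikov algebras \cite{BCZ}, are subalgebras of algebras of this kind.

The construction makes sense for any variety $\Var$ of algebras over a field $\Bbbk$ defined by multilinear identities. If $d$ is a derivation of $A\in\Var$, replace each product of $A$ with the two products $a\prec b=ad(b)$ and $a\succ b=d(a)b$, and call the result $A^{(d)}$. The variety $D\Var$ generated by all $A^{(d)}$ is the \emph{derived variety} \cite{KSO}. An algebra is \emph{special} if it embeds into some $A^{(d)}$, and the \emph{embedding statement} for $\Var$ says that all $D\Var$-algebras are special. Besides the commutative case, it was established for Lie \cite{KSO}, Perm \cite{KS22}, and associative \cite{SK} algebras.

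Kolesnikov, Mashurov, and Sartayev \cite[Theorem~3.5]{KMS} deduced the embedding statement from the \emph{weight criterion}
\begin{equation}\label{eq:WC}
\Nov\circ\Var=\Nov\otimes\Var .
\end{equation}
Here the left-hand side is the suboperad of the Hadamard product generated by its binary operations. Further operads satisfying \eqref{eq:WC} were found in \cite{KS25}. Recently, Kolesnikov and Sartayev \cite{KS26} showed that in characteristic zero \eqref{eq:WC} holds exactly for 2-varieties, those in which the square of an ideal is always an ideal. These results give only a sufficient condition for embedding: Jordan algebras violate \eqref{eq:WC}, yet the embedding statement is true for them \cite[Section~3]{KMS}. In the negative direction, \cite[Theorem~4.5]{KMS} provides a non-special algebra for the variety $\Zinb$ of Zinbiel algebras when $\operatorname{char}\Bbbk\ne2,3$.

In this paper, we first turn the sufficient condition into an equivalence. Let $\operatorname{char}\Bbbk=0$ and let $\Var$ be closed under adjoining a unit, as are the varieties of Jordan, right alternative, left-symmetric, or Poisson algebras. Then \eqref{eq:WC} holds if and only if the embedding statement is true for all subvarieties of $\Var$ (Theorem~\ref{thm:unital}). Neither the unit nor the passage to subvarieties can be omitted. For varieties of Poisson type, however, \eqref{eq:WC} is equivalent to the embedding statement for $\Var$ itself (Theorem~\ref{thm:poisson}).

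One would like a test, similar to that of \cite{KS26}, which decides the embedding statement with no assumption on the variety. We prove that there is none: the problem is undecidable already for varieties given by finitely many identities of degree three (Theorem~\ref{thm:undec}). The proof uses a sufficient condition for embedding which is strictly weaker than \eqref{eq:WC}.

We then return to Zinbiel algebras and remove the restriction on the characteristic. Moreover, we show that speciality cannot be expressed by quasi-identities in any bounded number of variables (Theorem~\ref{thm:zinb}). In characteristic zero, we give a non-special algebra of dimension one (Proposition~\ref{prop:one}).

The operad $\Nov\circ\Var$ need not be quadratic when $\Var$ is \cite{DGK,KS26}. For this reason we use the above definition of $D\Var$ throughout, and never rely on a list of its identities.

\section{Derived algebras and their symbols}

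All varieties $\Var$ have finitely many bilinear operations and are defined by multilinear identities. We write $\Var(n)$ for the multilinear part of degree $n$ of the free algebra. Elements of $\Var(2)$ are called operations, so opposite products are included. The field is arbitrary except in Section~\ref{sec:unital}.

Let $F=\Var\langle X^{(\omega)}\rangle$ be the free differential $\Var$-algebra on a set $X$, where $X^{(\omega)}$ consists of all $x^{(k)}$, $x\in X$, $k\ge0$. We write $f'$ for $d(f)$. The subalgebra $Q$ of $F^{(d)}$ generated by $X$ is the free $D\Var$-algebra. For an ideal $I$ of $Q$, let $J(I)$ be the differential ideal of $F$ generated by $I$. Every homomorphism $Q\to A^{(d)}$ extends to a differential homomorphism $F\to A$. Hence, as in Cohn's criterion for Jordan algebras \cite{Cohn},
\begin{equation}\label{eq:Cohn}
Q/I\ \text{is special}\iff J(I)\cap Q=I .
\end{equation}

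Give $x^{(k)}$ the weight $k-1$ and extend the weight additively. All elements of $Q$ have weight $-1$. Denote by $W(n)$ the space of elements of weight $-1$ multilinear in $x_1,\dots,x_n$, and put $D\Var(n)=W(n)\cap Q$. Condition \eqref{eq:WC} means that $W(n)=D\Var(n)$ for all $n$; for $n\le2$ this equality is automatic. The component of weight $-1$ of $J(I)$ is spanned by the elements
\begin{equation}\label{eq:span}
w(g,y_2,\dots,y_n),\qquad n\ge1,\quad w\in W(n),\quad g\in I,\quad y_i\in X .
\end{equation}

We use the standard symbolic notation $t_1^{k_1}\cdots t_n^{k_n}\otimes u$ for $u\bigl(x_1^{(k_1)},\dots,x_n^{(k_n)}\bigr)$, $u\in\Var(n)$. Thus $W(n)$ is the tensor product of the space of forms of degree $n-1$ with $\Var(n)$. By the Leibniz rule, $D\Var(n)$ is spanned by the elements
\begin{equation}\label{eq:symbol}
\ell_1\cdots\ell_{n-1}\otimes u,
\end{equation}
where $u$ is a monomial and each subword $\mu(u_1,u_2)$ of $u$ contributes one linear factor. This factor is the sum of the $t_i$ over the letters of $u_1$, or the same sum for $u_2$.

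The following statement contains \cite[Theorem~3.5]{KMS} as the case $r=\mathrm{id}$. It treats $W$ as a right module over the operad $D\Var$, a point of view on envelopes developed in \cite{DT}.

\begin{Proposition}\label{prop:retract}
Suppose there are $S_n$-equivariant linear maps $r\colon W(n)\to D\Var(n)$, $n\ge1$, such that $r(x_1)=x_1$ and
\[
r(w|_{x_i=\theta})=r(w)|_{x_i=\theta}
\]
for all $w\in W(n)$, all $i$, and all $\theta\in D\Var(2)$ written in two new variables. Then the embedding statement holds for $\Var$.
\end{Proposition}

\begin{proof}
The component of weight $-1$ of $F$ is $\bigoplus_n W(n)\otimes_{S_n}(\Bbbk X)^{\otimes n}$. So $r$ induces a linear map $\bar r$ from this component to $Q$ with
\[
\bar r\bigl(w(s_1,\dots,s_n)\bigr)=r(w)(s_1,\dots,s_n)
\]
for $s_i\in X$. Repeated use of the hypothesis gives the same formula for all $s_i\in Q$. The case $n=1$ shows that $\bar r$ fixes $Q$. Since $\bar r$ maps the elements \eqref{eq:span} into $I$, we get $J(I)\cap Q=I$.
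\end{proof}

We also need a necessary condition.

\begin{Lemma}\label{lem:cancel}
Assume the embedding statement for $\Var$. Let $w\in W(n)$, and let $\theta\in Q$ be a multihomogeneous element that does not involve $x_j$ for $j\ne i$. If $w|_{x_i=\theta}\in Q$, then $w|_{x_i=\theta}=q|_{x_i=\theta}$ for some $q\in D\Var(n)$.
\end{Lemma}

\begin{proof}
Let $I$ be the ideal of $Q$ generated by $\theta$. Then $w|_{x_i=\theta}\in J(I)\cap Q=I$. The component of $I$ of the corresponding multidegree is spanned by the derived products in which $\theta$ and each $x_j$, $j\neq i$, occur once.
\end{proof}

\begin{Example}\label{ex:nilp}
A $D\Var$-algebra $V$ in which all products of four elements vanish is special. Indeed, write $V=Q/I$, where $X$ is a basis of a complement of $V^2$. Elements of $I$ have no linear terms. So an element \eqref{eq:span} either lies in $I$ (if $n\le2$) or has only terms of degree at least four (if $n\ge3$). Every element of $Q$ of the latter kind is in $I$, whence $J(I)\cap Q=I$.
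\end{Example}

\section{The weight criterion and unital varieties}\label{sec:unital}

In this section $\operatorname{char}\Bbbk=0$. A \emph{comb starting at $x$} is a monomial
\[
\mu_m(\cdots\mu_2(\mu_1(x,y_1),y_2)\cdots,y_m),
\]
where the $y_i$ are variables and the $\mu_i$ are operations. Let $K\subseteq\Var(3)$ be the span of the combs starting at $x_3$. We use the following result \cite[Theorem~1]{KS26}:
\begin{equation}\label{eq:KS}
\Nov\circ\Var=\Nov\otimes\Var\iff K=\Var(3).
\end{equation}

Call $\Var$ \emph{unital} if there is a nonzero $S_2$-invariant linear form $\alpha$ on $\Var(2)$ such that, for every $A\in\Var$, the algebra $A^\#=\Bbbk1\oplus A$ with
\[
\mu(1,a)=\mu(a,1)=\alpha(\mu)a,\qquad a\in A^\#,
\]
belongs to $\Var$. For one product, this is the usual adjunction of a unit. For Poisson algebras, $\alpha$ equals $1$ on the product and $0$ on the bracket. Fix an operation on which $\alpha$ equals $1$ and denote it by juxtaposition. It need not be associative or commutative.

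In a unital variety one may substitute $1$ for a variable in an element of $\Var(n)$. The element is \emph{proper} if every such substitution gives zero. For $w\in W(n)$, $n\ge3$, let $\overline w\in\Var(3)$ be obtained from the symbol of $w$ by setting
\[
x_4=\dots=x_n=1,\qquad (t_1,t_2,t_3,\dots,t_n)=(1,-1,0,\dots,0).
\]
Take a new variable $z$ and define an operator on $Q$ by $T(s)=s(zz')'-(sz')z'$.

\begin{Lemma}\label{lem:obstr}
Assume the embedding statement for a unital variety. If $w\in W(n)$, $n\ge3$, and $w|_{x_n=T^k(x_n)}\in Q$ for some $k$, then $\overline w\in K$.
\end{Lemma}

\begin{proof}
Lemma~\ref{lem:cancel} gives $q\in D\Var(n)$ with $(w-q)|_{x_n=T^k(x_n)}=0$. Let $R=\Bbbk[\zeta,\zeta^{-1},\zeta']$ be the commutative differential algebra with $\zeta''=\zeta^{-1}$. Map $F$ to the differential $\Var$-algebra $R\otimes F^\#$ by $x_i\mapsto1\otimes x_i$, $z\mapsto\zeta\otimes1$. The operator $T$ becomes multiplication by $\zeta\zeta''=1$. Hence $w=q\in D\Var(n)$.

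It remains to consider an element \eqref{eq:symbol}. If $u$ has a subword $\mu(u_1,u_2)$ with $x_1,x_2$ in one argument and $x_3$ in the other, then the corresponding linear factor vanishes at $(1,-1,0,\dots,0)$. Otherwise, setting $x_4=\dots=x_n=1$ turns $u$ into a multiple of a comb starting at $x_3$.
\end{proof}

Let $A$ be the free $\Var$-algebra on three generators modulo all products of four elements. Put $B=A^\#$ and let $\Var_0\subseteq\Var$ be the variety generated by the finite-dimensional algebra $B$. Then $\Var_0(n)=\Var(n)$ for $n\le3$. The multilinear identities of $B$ are stable under substituting $1$, so $\Var_0$ is unital. Every proper element of $\Var_0(4)$ is zero, since it vanishes whenever each argument is $1$ or belongs to $A$.

\begin{Lemma}\label{lem:proper}
{\rm(1)} The space $\Var(3)$ is spanned by $K$ and the proper elements.

{\rm(2)} If $\pi\in\Var(3)$ is proper, then in $\Var_0$ the element $\pi(x_1,x_2,x_3)x_0$ is a linear combination of combs starting at $x_0$.
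\end{Lemma}

\begin{proof}
Put $\Delta_if=f-(f|_{x_i=1})x_i$. This element vanishes at $x_i=1$, and $\Delta_i$ commutes with the substitution $x_j=1$ for $j\ne i$.

(1) Let $h\in\Var(3)$ and $h|_{x_3=1}=\mu(x_1,x_2)$. Then $f=\mu(x_3x_1,x_2)$ lies in $K$, and $\Delta_1\Delta_2(h-f)$ is proper. It is congruent to $h$ modulo $K$, because $\Delta_ig-g\in K$ for $i=1,2$ and all $g\in\Var(3)$.

(2) A monomial $\lambda(\mu(x_i,x_j),x_k)$ is the value of the comb $\lambda(\mu(x_0x_i,x_j),x_k)$ at $x_0=1$. So $\pi=f|_{x_0=1}$ for a combination $f$ of combs starting at $x_0$. The element $g=\Delta_1\Delta_2\Delta_3f$ is again such a combination, and $g|_{x_0=1}=\Delta_1\Delta_2\Delta_3\pi=\pi$. Now $g-\pi x_0=\Delta_0g$ is proper of degree four, hence zero.
\end{proof}

\begin{Theorem}\label{thm:unital}
For a unital variety $\Var$, the following conditions are equivalent:
\begin{itemize}\itemsep=0pt
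\item[\rm(i)] $\Nov\circ\Var=\Nov\otimes\Var$;
\item[\rm(ii)] the embedding statement holds for every subvariety of $\Var$;
\item[\rm(iii)] the embedding statement holds for $\Var_0$.
\end{itemize}
\end{Theorem}

\begin{proof}
By \eqref{eq:KS}, condition (i) passes to subvarieties, so it implies (ii) by \cite[Theorem~3.5]{KMS}. Clearly (ii) implies (iii). Assume (iii). By \eqref{eq:KS} and Lemma~\ref{lem:proper}(1), it suffices to show that every proper $\pi\in\Var(3)$ lies in $K$. Below, $F$ and $Q$ refer to $\Var_0$.

\emph{Step 1.} Regard $C=\Com\langle X^{(\omega)}\rangle$ as a $\Var_0$-algebra with $\mu(u,v)=\alpha(\mu)uv$. It is a differential quotient of $F$. We claim that, for $u_i,v\in F$, the elements $\pi(u_1,u_2,u_3)$ and $\pi(u_1,u_2,u_3)v$ depend only on the images of $u_i$ and $v$ in $C$, and that
\begin{gather*}
\bigl(\pi(u_1,u_2,u_3)v\bigr)v_1=\pi(u_1,u_2,u_3)(vv_1),\\
\pi(u_1v,u_2,u_3)=\pi(u_1,u_2,u_3)v+\pi(v,u_2,u_3)u_1,
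\end{gather*}
with the same Leibniz rule in the other two arguments.

These claims may be checked after applying an arbitrary algebra homomorphism $F\to B$. On $B$, the values of $\pi$ depend only on the arguments modulo $\Bbbk1+A^2$ and are annihilated by $A$. This gives both formulas. It also gives the first claim, since the composition $F\to B\to B/A^2$ factors through $C$. We therefore write arguments and coefficients of $\pi$ as elements of $C$.

\emph{Step 2.} Let $G$ be the subalgebra of $C$ generated by the images of all $s'$, $s\in Q$. By Lemma~\ref{lem:proper}(2), $\pi(s_1',s_2',s_3')s\in Q$ for $s,s_i\in Q$. Since $Q$ is stable under multiplication by derivatives of its elements, Step~1 yields
\begin{equation}\label{eq:good}
\pi(g_1,g_2,g_3)\,x\,g\in Q,\qquad g_i,g\in G,\quad x\in X .
\end{equation}
For $u,v,y\in X$, the monomial $uvy''=u(vy')'-uv'y'$ is the image of an element of $Q$. Hence $G$ contains
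\[
uy''=(uy')'-u'y',\qquad uvy'''=(uvy'')'-u'(vy'')-v'(uy'').
\]

\emph{Step 3.} Put
\[
\varphi(u)=\pi(x_1',x_2''',u)x_4+2\pi(x_1',x_4,u)x_2''',\qquad
w=\varphi(x_3)x_5-\varphi(x_5)x_3\in W(5).
\]
The Leibniz rule gives
\begin{gather*}
\varphi(u)z^2=2\pi(x_1',x_2'''x_4z,u)z-\pi(x_1',x_2'''z^2,u)x_4,\\
w\,(z'')^2=\varphi(x_3z'')x_5z''-\varphi(x_5z'')x_3z''.
\end{gather*}
By the first formula and \eqref{eq:good}, $\varphi(g_1)z^2g\in Q$ for all $g_1,g\in G$. In $C$, the operator $T$ is multiplication by $e=zz''\in G$. Therefore
\begin{align*}
w|_{x_5=T^3(x_5)}&=we^3-3\varphi(e)x_3x_5e^2\\
&=\varphi(x_3z'')z^2(x_5z'')e-\varphi(x_5z'')z^2(x_3z'')e-3\varphi(e)z^2(x_3z'')(x_5z'')\in Q .
\end{align*}
By Lemma~\ref{lem:obstr}, $\overline w\in K$. As $\pi$ is proper, the only term of $w$ that survives the substitution $x_4=x_5=1$ is $\pi(x_1',x_2''',x_3)x_4x_5$. Thus $\overline w=-\pi$, and $\pi\in K$.
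\end{proof}

\begin{Remark}
For Jordan algebras, (i) fails while the embedding statement holds \cite{KMS}. By the theorem, the embedding statement fails for the variety generated by the Jordan algebra $B$, of dimension $1+3+6+18=28$. So subvarieties are needed in (ii). The unit is needed too: the variety of all algebras with zero products of four elements satisfies (ii) by Example~\ref{ex:nilp}, but violates (i) by \eqref{eq:KS}.
\end{Remark}

Say that a unital variety is of \emph{Poisson type} if juxtaposition is commutative and associative, and every operation in $\ker\alpha$ is a derivation of it in each argument. Other identities may be arbitrary.

\begin{Theorem}\label{thm:poisson}
The embedding statement holds for a variety $\Var$ of Poisson type if and only if $\Nov\circ\Var=\Nov\otimes\Var$.
\end{Theorem}

\begin{proof}
Only necessity has to be proved. Let $\lambda,\mu\in\ker\alpha$. By associativity and the Leibniz rule, $K$ contains $(x_1x_2)x_3$, $\mu(x_1x_2,x_3)$, and
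\begin{equation}\label{eq:pois}
\mu(x_1,x_2)x_3=\mu(x_3x_1,x_2)-\mu(x_3,x_2)x_1 .
\end{equation}
In view of \eqref{eq:KS}, it remains to treat $\lambda(\mu(x_1,x_2),x_3)$.

Let $G$ now be the commutative subalgebra of $F$ generated by all $s'$, $s\in Q$. By the Leibniz rule, $GQ$, $\lambda(G,Q)$, and $\lambda(Q,G)$ lie in $Q$. Put $p=\mu(x_1',x_2')$ and $e=zz''\in G$. Then $pQ\subseteq Q$ by \eqref{eq:pois}, and so $pe=(pzz')'-(pz)'z'\in G$. Hence
\[
\lambda(p,T(x_3))=\lambda(p,x_3e)=\lambda(pe,x_3)-p\lambda(e,x_3)+\lambda(px_3,e)-p\lambda(x_3,e)\in Q .
\]
Lemma~\ref{lem:obstr} for $w=\lambda(p,x_3)$ gives $\lambda(\mu(x_1,x_2),x_3)=-\overline w\in K$.
\end{proof}

For instance, the embedding statement for Poisson algebras becomes false if the Jacobi identity is dropped from their definition.

\section{Quadratic operads and undecidability of the embedding statement}

We encode computations by rewriting rules in the manner of Post \cite{Post}. Let $M$ be a deterministic Turing machine whose tape is infinite to the right. The first cell carries a marker $\mk$, and the other cells carry symbols of a finite alphabet $\Gamma$. The marker is never erased or written elsewhere. The head moves at every step, but never to the left of the marker. There is an initial state $q_0$ and a state $q_f$ with no instructions.

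We say that $M$ \emph{accepts} a nonempty word $u$ over $\Gamma$ if, started at the marker in the state $q_0$ with $\mk u$ on the tape, it arrives at the marker in the state $q_f$ without leaving these cells. From any machine $M_0$ one can construct an $M$ that accepts some word if and only if $M_0$ halts on the empty tape. Namely, $M$ ignores its input, simulates $M_0$ while keeping a mark at the end of the used part of the tape, and returns to $\mk$ when $M_0$ halts.

Let $\Sigma$ consist of $\Gamma$, the letters $\bar\gamma$ and $[q\gamma]$ for all $\gamma\in\Gamma\cup\{\mk\}$ and all states $q$, and four more letters $a,b,c,h$. A \emph{configuration} is a word
\[
\bar\gamma_0\cdots\bar\gamma_{i-1}[q\gamma_i]\gamma_{i+1}\cdots\gamma_m,\qquad
\gamma_0=\mk,\quad \gamma_1,\dots,\gamma_m\in\Gamma,\quad 0\le i\le m .
\]
A word is \emph{admissible} if it is a subword of $bv$, $acu$, or $bhu$, where $v$ is a configuration and $u$ is a word over $\Gamma$. This happens exactly when all its subwords of length two are admissible.

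For an instruction ``in the state $q$, reading $\gamma$, write $\delta$ and pass to the state $p$'', introduce the rules
\begin{equation}\label{eq:r1}
[q\gamma]\beta\to\bar\delta[p\beta]\quad(\beta\in\Gamma)\qquad\text{or}\qquad
\bar\beta[q\gamma]\to[p\beta]\delta\quad(\beta\in\Gamma\cup\{\mk\}),
\end{equation}
according as the head moves right or left. Add the rules
\begin{gather}
ac\to b[q_0\mk],\label{eq:r2}\\
[q_f\mk]\beta\to h\beta\qquad(\beta\in\Gamma).\label{eq:r3}
\end{gather}
The two sides of each rule are admissible and allow the same neighboring letters. So the rules preserve admissibility in both directions. An admissible word can be rewritten in at most one way, and not at all if it contains $h$. Consequently, equivalent admissible words have a common descendant. In particular, an equivalence class contains at most one word with $h$, and if it contains one, then all other words of the class are eventually rewritten to it.

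Define a variety $\Var_M$ with one product $x\,\sigma\,y$ for every $\sigma\in\Sigma$ by the identities
\begin{alignat*}{2}
x\,\sigma\,(y\,\tau\,z)&=0&&\text{for all }\sigma,\tau,\\
(x\,\sigma\,y)\,\tau\,z&=0&&\text{if $\sigma\tau$ is not admissible},\\
(x\,\sigma\,y)\,\tau\,z&=(x\,\sigma_1\,y)\,\tau_1\,z\qquad&&\text{for the rules $\sigma\tau\to\sigma_1\tau_1$ in \eqref{eq:r1}, \eqref{eq:r2}},\\
(x\,\sigma\,y)\,\tau\,z&=(x\,\sigma_1\,z)\,\tau_1\,y&&\text{for the rules $\sigma\tau\to\sigma_1\tau_1$ in \eqref{eq:r3}}.
\end{alignat*}
Only the last family permutes variables.

A left-normed monomial $(\cdots(x_{i_0}\,\sigma_1\,x_{i_1})\cdots)\,\sigma_n\,x_{i_n}$ in $x_0,\dots,x_n$ is given by its \emph{word} $\sigma_1\cdots\sigma_n$ and its \emph{order} $(i_0,\dots,i_n)$. The first two families of identities kill exactly the monomials that are not left-normed or have an inadmissible word. The other two never equate a killed monomial with a surviving one. Hence the equivalence classes $U$ of surviving multilinear monomials form a basis of $\Var_M(n+1)$. Up to renaming variables, there are three types of classes.
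\begin{itemize}\itemsep=0pt
\item Type 0: no rule \eqref{eq:r3} is involved, and all monomials have the order $(0,1,\dots,n)$.
\item Type 1: one monomial has the word $hu$ and the order $(0,2,1,3,\dots,n)$.
\item Type 2: one monomial has the word $bhu$ and the order $(0,1,3,2,4,\dots,n)$.
\end{itemize}
In types 1 and 2, the word $u$ is nonempty, and all the other monomials are free of $h$ and have the order $(0,1,\dots,n)$.

Let $N(0,\dots,n)$ be the span of the products $\ell_1\cdots\ell_n$ with $\ell_j\in\{t_0+\dots+t_{j-1},\,t_j\}$, and define $N(i_0,\dots,i_n)$ by renaming variables. By \eqref{eq:symbol},
\[
D\Var_M(n+1)=\bigoplus_U N_U\otimes U,
\]
where $N_U$ is the sum of the spaces $N(i_0,\dots,i_n)$ over the orders occurring in $U$.

\begin{Lemma}\label{lem:halt}
If $M$ accepts some word, then the embedding statement fails for $\Var_M$.
\end{Lemma}

\begin{proof}
Let $u$ be an accepted word of length $n-1\ge1$. Let $U$ be the class of the monomial with the word $cu$ and the order $(0,\dots,n)$. Put
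\[
f=t_2(t_0+t_2)t_3\cdots t_n,\qquad w=f\otimes U,\qquad\theta=y\,a\,z' .
\]
Then $f\in N(0,2,1,3,\dots,n)$. On the other hand, $f\notin N(0,\dots,n)$, since $f$ does not vanish at $t_0=t_1=0$.

The word $acu$ is rewritten to a word beginning with $bh$. So the class $\widetilde U=U|_{x_0=y\,a\,z}$ contains a monomial with the variables in the order $y,z,x_2,x_1,x_3,\dots,x_n$. Hence $w|_{x_0=\theta}\in Q$. If the embedding statement were true, Lemma~\ref{lem:cancel} would give
\[
w|_{x_0=\theta}=\sum_{U'}(f_{U'}\otimes U')|_{x_0=\theta},\qquad f_{U'}\in N_{U'} .
\]
Comparing the coefficients of $\widetilde U$, we see that $f$ is the sum of those $f_{U'}$ for which $U'|_{x_0=y\,a\,z}=\widetilde U$. Every monomial in such a class $U'$ turns into a monomial of $\widetilde U$ whose word begins with $a$ and hence is free of $h$. Its order is therefore $(0,\dots,n)$. Thus $f\in N(0,\dots,n)$, a contradiction.
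\end{proof}

\begin{Lemma}\label{lem:nohalt}
If $M$ accepts no word, then the embedding statement holds for $\Var_M$.
\end{Lemma}

\begin{proof}
We apply Proposition~\ref{prop:retract} with $r(f\otimes U)=r_U(f)\otimes U$, where $r_U$ is a linear map from forms of degree $n$ to $N_U$. A substitution that kills a class imposes no condition. So, apart from equivariance and $r(x_0)=x_0$, we need
\begin{equation}\label{eq:compat}
r_U\bigl(\ell\,g(t_i+t_j,\dots)\bigr)=\ell\,r_{U'}(g)(t_i+t_j,\dots),\qquad\ell\in\Bbbk t_i+\Bbbk t_j,
\end{equation}
whenever $U$ arises from a class $U'$ by substituting $x_i\,\sigma\,x_j$ for its first variable.

Let $\rho$ be a linear operator on forms of degree $n-1$ in $v,t_2,\dots,t_n$. Put $v=t_0+t_1$. A form of degree $n$ in $t_0,\dots,t_n$ has a unique expression
\[
f=vg_0+t_1g_1+t_1^2g_2+g_3,\qquad g_0,g_1\in\Bbbk[v,t_2,\dots,t_n],\quad g_3\in\Bbbk[t_2,\dots,t_n].
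\]
Define the \emph{lift} of $\rho$ by $f\mapsto v\rho(g_0)+t_1\rho(g_1)$. An operator and its lift are related as in \eqref{eq:compat}. Starting from the identity on $\Bbbk$ and lifting $n$ times, we obtain a map $\rho_{0,1,\dots,n}$ with values in $N(0,\dots,n)$, and similarly for every other order.

\emph{Type 0.} Put $r_U=\rho_{0,1,\dots,n}$. Every possible $U'$ has type 0, so \eqref{eq:compat} holds.

\emph{Type 1.} Again $U'$ has type 0, for otherwise $U$ would contain a word with $h$ beyond the first position. So \eqref{eq:compat} requires $r_U$ to coincide with $\rho_{0,1,2,\dots,n}$ on $D_1$ and with $\rho_{0,2,1,\dots,n}$ on $D_2$, where $D_1$ and $D_2$ are the parts of degree $n$ of
\[
(\Bbbk t_0+\Bbbk t_1)\,\Bbbk[t_0+t_1,t_2,t_3,\dots,t_n],\qquad
(\Bbbk t_0+\Bbbk t_2)\,\Bbbk[t_0+t_2,t_1,t_3,\dots,t_n].
\]
Such a map $r_U$ exists if the two prescriptions agree on $D_1\cap D_2$.

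Put $s=t_0+t_1+t_2$ and $R=\Bbbk[s,t_3,\dots,t_n]$. As a polynomial in $t_1,t_2$ over $R$, an element of $D_1\cap D_2$ has degree at most one in each variable and vanishes at $(0,s)$ and $(s,0)$. So it equals $t_0g+t_1t_2g_1$ with $g,g_1\in R$. Both prescriptions send it to
\[
t_0s\,\rho\bigl((g-g|_{s=0})/s\bigr)+t_1t_2\,\rho(g_1),
\]
where $\rho$ is the map attached to the ordered variables $s,t_3,\dots,t_n$. Choose $r_U$ once for each $n$ and transfer it to all classes of type 1 by renaming variables. This is equivariant, since a class determines the order of its $h$-free monomials.

\emph{Type 2.} No word in $U$ begins with $ac$, since $M$ accepts nothing. Thus all words in $U$ begin with $b$, and no rewriting inside $U$ touches this letter. Hence $U$ arises from exactly one class $U'$ by exactly one substitution, and $U'$ has type 1. Take for $r_U$ the lift of $r_{U'}$. Its values lie in $N_U$, and \eqref{eq:compat} holds.
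\end{proof}

\begin{Theorem}\label{thm:undec}
Fix a field $\Bbbk$. No algorithm decides, given a finite list of multilinear identities of degree three with coefficients $\pm1$, whether the embedding statement holds for the variety they define. Moreover, the set of lists for which it holds is not recursively enumerable.
\end{Theorem}

\begin{proof}
The identities of $\Var_M$ are computable from $M_0$. By Lemmas~\ref{lem:halt} and~\ref{lem:nohalt}, the embedding statement holds for $\Var_M$ if and only if $M_0$ does not halt on the empty tape.
\end{proof}

Thus any sufficient condition that can be confirmed by a finite computation misses some binary quadratic operad for which the embedding statement is true. The number of operations in $\Var_M$ depends on $M$; we make no claim about a fixed signature.

\section{Non-special and locally special pre-Novikov algebras}

A Zinbiel algebra satisfies $(x\cdot y)\cdot z=x\cdot(y*z)$, where $y*z=y\cdot z+z\cdot y$. The right-normed words $[x_1\cdots x_n]=x_1\cdot(x_2\cdot(\cdots x_n))$ form a basis of the free Zinbiel algebra, and $*$ is their shuffle product \cite{Loday}. Reduction to this basis preserves the leftmost letter of a monomial. Every $D\Zinb$-algebra is a pre-Novikov algebra, that is, it satisfies the identities \cite[(2.2)]{KMS}.

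Let $E$ be a space with a finite basis $\{e_i\}$, and let $P=\bigoplus_mP_m$ be the free differential Zinbiel algebra on this basis, graded by degree. Put $Z=P_3/d(P_3)$ and write $\int$ for the projection $P_3\to Z$. Integration by parts is then valid. Put $Z_0=\int P_2*P_1$ and define linear maps $\kappa,\lambda\colon E^{\otimes3}\to Z$ by
\[
\kappa(x\otimes y\otimes z)=\int(x\cdot y')\cdot z'',\qquad
\lambda(x\otimes y\otimes z)=\int(x\cdot y')*z'' .
\]
A tensor is called symmetric if it is fixed by all permutations of the factors.

\begin{Lemma}\label{lem:tensor}
{\rm(1)} If $\kappa(\sigma)\in Z_0$, then $\sigma$ is symmetric.

{\rm(2)} If $\sigma$ is symmetric and $\kappa(\sigma)$ lies in the image of $\lambda$, then $\sigma=0$.
\end{Lemma}

\begin{proof}
An element of $Z$ is a family of symbols $f_{ijk}\in\Bbbk[t_1,t_2,t_3]/(t_1+t_2+t_3)$, one for each word $[e_ie_je_k]$. Here $t_m$ records the derivatives of the letter in position $m$. For $\sigma=\sum\sigma_{ijk}e_i\otimes e_j\otimes e_k$ we have
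\[
\kappa(\sigma)_{ijk}=\sigma_{ijk}t_2t_3^2+\sigma_{ikj}t_2^2t_3,\qquad
\lambda(\sigma)_{ijk}=\kappa(\sigma)_{ijk}+\sigma_{jki}t_1^2t_3 .
\]

(1) Shuffle products are orthogonal to Lie elements (see \cite{Ree}; in degree three this is immediate over any field). Applied to a double commutator, this says that every $f\in Z_0$ satisfies
\[
f_{ijk}(t_1,t_2,t_3)-f_{jik}(t_2,t_1,t_3)-f_{kij}(t_3,t_1,t_2)+f_{kji}(t_3,t_2,t_1)=0 .
\]
Take $f=\lambda(\sigma)-\kappa(\sigma)\in Z_0$ and divide by $t_3=-t_1-t_2$:
\[
\sigma_{jki}t_1^2-\sigma_{ikj}t_2^2+(t_1+t_2)(\sigma_{ijk}t_2-\sigma_{jik}t_1)=0 .
\]
The coefficients of $t_1t_2$ and $t_2^2$ give $\sigma_{ijk}=\sigma_{jik}=\sigma_{ikj}$.

(2) Let $\kappa(\sigma)=\lambda(\eta)$. Setting $t_2=0$ gives $\eta=0$. Then $0=\kappa(\sigma)_{ijk}=-\sigma_{ijk}t_1t_2t_3$.
\end{proof}

The witness of non-speciality below is a tensor version of the element of degree four used in \cite[Theorem~4.5]{KMS}, chosen so that no division is needed.

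\begin{Theorem}\label{thm:zinb}
Over every field and for every $n\ge1$, there is a finite-dimensional non-special $D\Zinb$-algebra $V$ all of whose $n$-generated subalgebras are special. It may be chosen so that all products of five elements vanish, and five cannot be replaced by four.
\end{Theorem}

\begin{proof}
The last assertion is Example~\ref{ex:nilp}. Fix $N>6n$, and let $E$ have the basis $x_{ij},y_{ij},z_{ij}$, $1\le i,j\le N$. Let $\tau\in E^{\otimes3}$ be the sum of the six tensors obtained from
\[
\sum_{i,j,k}x_{ij}\otimes y_{jk}\otimes z_{ki}
\]
by permuting the factors. Let $R\subseteq E\otimes E$ consist of the contractions of $\tau$ with linear forms in the third factor, so that $\tau\in R\otimes E$. Every nonzero element of $R$ has rank at least $N$. Indeed, if a form $\xi$ is nonzero on some $z_{ki}$, then the contraction has the block $\sum\xi(z_{ki})x_{ij}\otimes y_{jk}$, whose rank is a positive multiple of $N$. The other two cases are analogous.

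Let $F\supset P$ and $Q$ be generated by the basis of $E$ and one more letter $a$. Subscripts denote degrees. We regard $R$ as a subspace of $Q_2$ via $x\otimes y\mapsto x\prec y$. Define $\Pi\colon F_4\to Z$ by $\Pi(a\cdot g)=\int g$ for $g\in P_3$, and by zero on all other basis words.

\emph{Step 1: values of $\Pi$.} A derived monomial of degree four can have a nonzero image only if $a$ is its leftmost letter and occurs once. Such a monomial is obtained from $a$ by successive derived multiplications on the right by some $g_1,\dots,g_m\in P\cap Q$. It is therefore a combination of the elements
\[
a^{(k)}\cdot\bigl(g_1^{(k_1)}*\dots*g_m^{(k_m)}\bigr),\qquad k+k_1+\dots+k_m=m .
\]
Its image is zero for $m=1$ and lies in $Z_0$ for $m\ge2$. So $\Pi(Q_4)\subseteq Z_0$.

Put $L=\lambda(R\otimes E)$. By the same formula and integration by parts, $\Pi$ maps every derived product of an element of $R$ and two generators into $L$. Next, consider any monomial of weight $-1$ in derivatives of $\rho\in R$ and of two generators. Its image is a combination of $\int\rho^{(i)}\cdot x^{(j)}$ and $\int x^{(j)}\cdot\rho^{(i)}$ with $x\in E$, $i+j=2$. Thus it lies in $L+\kappa(R\otimes E)$.

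\emph{Step 2: the algebra $V$.} Let $I_3$ be the span of the derived products of $R$ with generators, on either side, and put $I_4=\{f\in Q_4\mid\Pi(f)\in L\}$. By Step~1,
\[
I=R\oplus I_3\oplus I_4\oplus\bigoplus_{m\ge5}Q_m
\]
is an ideal of $Q$. Put $V=Q/I$ and $J=J(I)$. By \eqref{eq:span} and Step~1, the graded ideals $J\cap Q$ and $I$ agree in all degrees other than four, and
\begin{equation}\label{eq:PiJ}
\Pi(J\cap Q_4)\subseteq L+\kappa(R\otimes E).
\end{equation}

For $u_1,u_2,u_3\in E$, the Zinbiel identity gives
\[
\sum_{\nu\in S_3}(u_{\nu1}\cdot u_{\nu2}')\cdot u_{\nu3}''
=\sum_{\rm cyc}u_1\cdot(u_2'*u_3')'
=\sum_{\rm cyc}\bigl((u_1\prec u_2)\prec u_3\bigr)'-u_1'*u_2'*u_3' .
\]
Multiplying by $a$ on the left, we get the element
\[
\sum_{\rm cyc}a\prec\bigl((u_1\prec u_2)\prec u_3\bigr)-\bigl((a\prec u_1)\prec u_2\bigr)\prec u_3
\]
of $Q$. Sum these elements over all triples $(u_1,u_2,u_3)=(x_{ij},y_{jk},z_{ki})$. The sum $h$ lies in $J$, because $\tau\in R\otimes E$. By Lemma~\ref{lem:tensor}(2), $\Pi(h)=\kappa(\tau)\notin L$. So $h\in(J\cap Q)\setminus I$, and $V$ is not special by \eqref{eq:Cohn}.

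\emph{Step 3: subalgebras.} Let $V_1\subseteq V$ be generated by the images of $v_1,\dots,v_n\in Q$. Let $f\in J$ be a linear combination of derived products of at least two of the $v_i$. We claim that $f\in I$. It suffices to show that $\Pi(f_4)\in L$. By \eqref{eq:PiJ},
\[
\Pi(f_4)=\kappa(\sigma)+\lambda(\eta),\qquad\sigma,\eta\in R\otimes E .
\]
Both $\Pi(f_4)$ and $\lambda(\eta)$ lie in $Z_0$, so $\sigma$ is symmetric by Lemma~\ref{lem:tensor}(1).

Let $u_i$ be the component of $v_i$ in $E$, and let $a\prec b_i+a\succ c_i$ be its component in $(a\prec E)+(a\succ E)$. The vectors $u_i,b_i,c_i$ span a subspace $E_0\subseteq E$ of dimension at most $3n$. The maps $\Pi,\kappa,\lambda$ are natural in $E$, so we may pass to $\bar E=E/E_0$.

Expand $\bar f$ into products of monomials of the $\bar v_i$. In a product that contributes to $\Pi(\bar f_4)$, the leftmost factor begins with $a$ and contains it once. The other factors are free of $a$, and have degree at least two because $\bar u_i=0$. So there are just two factors, of degrees $(1,3)$ or $(2,2)$. The first case contributes zero by Step~1, and the second because $\bar b_i=\bar c_i=0$. Hence $\kappa(\bar\sigma)+\lambda(\bar\eta)=0$, and $\bar\sigma=0$ by Lemma~\ref{lem:tensor}(2).

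The contraction of $\sigma$ with a form vanishing on $E_0$ thus belongs both to $R$ and to $E_0\otimes E+E\otimes E_0$. Its rank is at most $6n<N$, so it is zero. Therefore $\sigma\in E\otimes E\otimes E_0$, and $\sigma\in E_0^{\otimes3}$ by symmetry. Now every contraction of $\sigma$ is an element of $R$ of rank at most $3n$. So $\sigma=0$, which proves the claim.

The claim says that $V_1^2$ meets the kernel of $V\to Q/(J\cap Q)$ trivially. Hence $V_1$ embeds into the direct product of $(F/J)^{(d)}$ and $V_1/V_1^2$. The second factor has zero operations and is special as well. Thus $V_1$ is special.
\end{proof}

\begin{Corollary}
Over any field, special $D\Zinb$-algebras cannot be singled out, among $D\Zinb$-algebras or among pre-Novikov algebras, by quasi-identities in a bounded number of variables. In particular, they have no finite basis of quasi-identities.
\end{Corollary}

\begin{proof}
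A quasi-identity in $n$ variables that holds in all special algebras holds in the algebra $V$ of Theorem~\ref{thm:zinb}.
\end{proof}

Without the local condition and nilpotency, a non-special algebra can be as small as possible.

\begin{Proposition}\label{prop:one}
Over every field, the pre-Novikov algebra $\Bbbk e$ with $e\prec e=e$, $e\succ e=0$ does not embed into a differential Zinbiel algebra. If $\operatorname{char}\Bbbk=0$, then it belongs to $D\Zinb$.
\end{Proposition}

\begin{proof}
When $\succ$ is zero, the pre-Novikov identities say that $\prec$ is associative and right commutative, so they hold in $\Bbbk e$.

Suppose $e\cdot u=e$ in a differential Zinbiel algebra, where $u=e'$. Differentiation gives $e\cdot u'=u-u\cdot u$. Since $(e\cdot u')\cdot u=(e\cdot u)\cdot u'=e\cdot u'$, we obtain
\[
(u\cdot u)\cdot u-2\,u\cdot u+u=0 .
\]
Multiply this by $3$ and use $u*u=2\,u\cdot u$ and $u*u*u=3(u\cdot u)\cdot u$. The result is $u*u*u-3\,u*u+3u=0$. Left multiplication by $e$ sends every $*$-power of $u$ to $e$. Hence $e-3e+3e=0$, that is, $e=0$.

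Now let $\operatorname{char}\Bbbk=0$. Let $A$ be the $\Bbbk(\varepsilon)$-span of the formal powers $x^{i+m\varepsilon}$, $i\in\mathbb Z$, $m\ge1$. The derivation $d=d/dx$ is invertible on $A$, and $f\cdot g=f\,d^{-1}(g)$ is a Zinbiel product for which $d$ is again a derivation. The elements $f_m=x^{m\varepsilon}$ satisfy
\[
f_m\prec f_l=f_{m+l},\qquad f_m\succ f_l=\frac{m\varepsilon}{1+l\varepsilon}\,f_{m+l}.
\]
Their combinations with coefficients regular at $\varepsilon=0$ form a $\Bbbk$-subalgebra of $A^{(d)}$. The map $c(\varepsilon)f_m\mapsto c(0)e$ is a homomorphism of this subalgebra onto $\Bbbk e$.
\end{proof}

\begin{Remark}
In characteristic $p>0$, the $p$th shuffle power of any element of a Zinbiel algebra is zero. Hence $D\Zinb$ satisfies the identity $(\cdots(x\prec y)\cdots)\prec y=0$ with $p$ copies of $y$, which fails in $\Bbbk e$. So the variety generated by the algebras $A^{(d)}$, $A\in\Zinb$, is then strictly smaller than the variety of pre-Novikov algebras. The algebras of Theorem~\ref{thm:zinb} belong to the smaller variety.
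\end{Remark}

\begin{thebibliography}{99}\itemsep=0pt

\bibitem{BN} Balinskii A.A., Novikov S.P., Poisson brackets of hydrodynamic type, Frobenius algebras and Lie algebras, \emph{Sov. Math. Dokl.} \textbf{32} (1985), 228--231.

\bibitem{BCZ} Bokut L.A., Chen Y., Zhang Z., Gr\"obner--Shirshov bases method for Gelfand--Dorfman--Novikov algebras, \emph{J.~Algebra Appl.} \textbf{16} (2017), 1750001.

\bibitem{Cohn} Cohn P.M., On homomorphic images of special Jordan algebras, \emph{Canad. J. Math.} \textbf{6} (1954), 253--264.

\bibitem{DGK} Dotsenko V., Gubarev V., Kolesnikov P., Are Manin white products of quadratic operads quadratic?, arXiv:2612.22694.

\bibitem{DT} Dotsenko V., Tamaroff P., Endofunctors and Poincar\'e--Birkhoff--Witt theorems, \emph{Int. Math. Res. Not.} (2021), 12670--12690.

\bibitem{DL} Dzhumadil'daev A., L\"ofwall C., Trees, free right-symmetric algebras, free Novikov algebras and identities, \emph{Homology Homotopy Appl.} \textbf{4} (2002), 165--190.

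\bibitem{GD} Gelfand I.M., Dorfman I.Ya., Hamiltonian operators and algebraic structures related to them, \emph{Funct. Anal. Appl.} \textbf{13} (1979), 248--262.

\bibitem{KMS} Kolesnikov P., Mashurov F., Sartayev B., On pre-Novikov algebras and derived Zinbiel variety, \emph{SIGMA} \textbf{20} (2024), 017, arXiv:2305.07371.

\bibitem{KS22} Kolesnikov P., Sartayev B., On the embedding of left-symmetric algebras into differential Perm-algebras, arXiv:2106.00367.

\bibitem{KS25} Kolesnikov P., Sartayev B., White Manin product and Hadamard product, arXiv:2503.21308.

\bibitem{KS26} Kolesnikov P., Sartayev B., The weight criterion, Dong property, and Manin products of operads, arXiv:2610.01798.

\bibitem{KSO} Kolesnikov P., Sartayev B., Orazgaliev A., Gelfand--Dorfman algebras, derived identities, and the Manin product of operads, \emph{J.~Algebra} \textbf{539} (2019), 260--284, arXiv:1903.02238.

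\bibitem{Loday} Loday J.-L., Cup-product for Leibniz cohomology and dual Leibniz algebras, \emph{Math. Scand.} \textbf{77} (1995), 189--196.

\bibitem{Post} Post E.L., Recursive unsolvability of a problem of Thue, \emph{J.~Symbolic Logic} \textbf{12} (1947), 1--11.

\bibitem{Ree} Ree R., Lie elements and an algebra associated with shuffles, \emph{Ann. of Math.} \textbf{68} (1958), 210--220.

\bibitem{SK} Sartayev B., Kolesnikov P., Noncommutative Novikov algebras, arXiv:2204.08912.

\end{thebibliography}

\end{document}
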